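\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tp}{\mathsf{T}}

\title{\bf Eigenvector Varieties of Two-Body Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Rocco, Sturmfels and Sverrisd\'ottir conjectured a formula for the dimension of the variety of eigenstates of two-body Hamiltonians with $k$ electrons in $m$ orbitals. We prove it for all but finitely many pairs $(k,m)$, including every pair with $k\le 4$ or $k\ge 21$.
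\end{abstract}

\section{Introduction}

The states of $k$ electrons in $m$ orbitals form the space $\wedge^k\CC^m$. Let $a_i^\dagger$ and $a_i$ be the creation and annihilation operators. For a pair $P=\{p<q\}$ put $a_P=a_qa_p$ and $a_P^\dagger=a_p^\dagger a_q^\dagger$. A \emph{two-body operator} is a sum $\sum_{P,Q}w_{PQ}\,a_Q^\dagger a_P$ with $w_{PQ}=w_{QP}$. These operators form a $d$-dimensional space $\cW=\cW_{k,m}$ of symmetric $n\times n$ matrices, where
\[
n=\binom mk \qquad\text{and}\qquad d=\binom{\binom m2+1}{2}.
\]
The \emph{eigenvector variety} $\cE(\cW)\subseteq\PP^{n-1}$ is the closure of the set of eigenvectors of generic matrices in $\cW$.

Eigenvector varieties were introduced by Di Rocco, Sturmfels and Sverrisd\'ottir \cite{DSS}. They determine them for generic matrix spaces, for reductive Lie algebras, and for one-body operators, where the answer is the Grassmannian. For two-body operators they prove irreducibility and the bound
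\begin{equation}\label{eq:bound}
\dim\cE(\cW_{k,m})\,\le\,\min(n-1,\,d-2).
\end{equation}
They conjecture that equality holds for $3\le k\le m/2$, on the basis of numerical experiments \cite[Proposition 7.2 and Conjecture 7.3]{DSS}. Both terms of the minimum occur.

\begin{example}[$k=4$, $m=8$]
Here $n=70$ and $d=406$. The eigenvector variety of the one-body operators has dimension $16$. By Theorem \ref{thm:four}, that of the two-body operators is all of $\PP^{69}$.
\end{example}

\begin{example}[$k=8$, $m=32$]
Here $n=10518300$ and $d=123256$. The variety $\cE(\cW)$ has dimension $123254$. This follows from Lemma \ref{lem:steiner} and Theorem \ref{thm:product}, applied to two copies of the affine plane of order four.
\end{example}

Our main result proves the conjecture outside a finite set.

\begin{theorem}\label{thm:main}
Let $3\le k\le m/2$. Equality holds in \eqref{eq:bound} in each of the following cases:
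\begin{itemize}
\item[\rm(a)] $k\le4$;
\item[\rm(b)] $k\ge21$;
\item[\rm(c)] $8\le k\le20$ and $m\ge96$;
\item[\rm(d)] $5\le k\le7$ and $m\ge m_0$, for an absolute constant $m_0$.
\end{itemize}
The dimension is $n-1$ in case {\rm(a)}, and it is $d-2$ in the other cases.
\end{theorem}

\begin{corollary}\label{cor:unique}
In cases {\rm(b)--(d)}, let $W\in\cW$ be generic and let $x$ be any eigenvector of $W$. The only two-body operators with eigenvector $x$ are $\alpha W+\beta\,{\rm I}_n$. The variety $\cE(\cW)$ is birational to the hypersurface $\{\det=0\}$ in $\PP(\cW)$.
\end{corollary}

We do not prove the conjecture in full. Finitely many pairs with $5\le k\le20$ remain, and we have not computed $m_0$.

Section \ref{sec2} turns the problem into one about the operators that annihilate a state. Section~\ref{sec3} proves (a). In Section \ref{sec4} we build eigenstates from combinatorial packings. In Section \ref{sec5} we find eigenstates that have no cubic annihilators of a certain type. Their products give (b) and (c) in Section \ref{sec6}. Section \ref{sec7} derives (d) from Steiner systems.

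The question whether one eigenstate determines a Hamiltonian was studied for lattice models by Garrison and Grover \cite{GG} and by Qi and Ranard \cite{QR}. The latter reduce generic uniqueness to the existence of one example, and they find examples numerically for spin chains. We use the same semicontinuity principle, together with standard perturbation theory. Lemma \ref{lem:lld} belongs to the theory of locally linearly dependent operators \cite{BS}. Its tangent space argument is the one used by Cohen and Moshkovitz \cite{CM} to bound slice rank.

\section{Annihilators}\label{sec2}

Let $V=\CC^m$ and $2\le k\le m-2$. We write $e_S$ for the basis vector of $\wedge V$ indexed by $S\subseteq[m]$. In this basis $a_i^\dagger=a_i^\tp$. Let $\Lambda^{p,q}$ be the span of the products of $p$ creation operators followed by $q$ annihilation operators. An operator has \emph{degree} at most $j$ if it lies in the sum of the $\Lambda^{p,q}$ with $p+q\le j$. Its \emph{symbol} is its part with $p+q=j$. Symbols multiply as in the exterior algebra $\Lambda=\wedge(V\oplus V^*)$.

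We set $n_i=a_i^\dagger a_i$ and $N=\sum n_i$, and we write $\nu$ for the symbol of $N$. The spaces $\Lambda^{2,2}$ and $\Lambda^{2,1}$ act faithfully on $\wedge^kV$. Since $N$ is a scalar there, every symmetric operator of degree at most four that commutes with $N$ restricts to an element of $\cW$.

The characteristic polynomial of $\cW$ is irreducible \cite[proof of Proposition 7.2]{DSS}. Indeed, this holds already for one-body operators, because the Galois group $S_m$ of a generic symmetric matrix is transitive on $k$-subsets. Since ${\rm I}_n\in\cW$, the hypersurface $\{\det=0\}\subset\cW$ is irreducible, and the matrices of corank one are dense in it. The closure of the union of their kernels is the affine cone $E=E_{k,m}$ over $\cE(\cW)$. Put
\[
K_x=\{B\in\cW:Bx=0\}\qquad\text{and}\qquad \kappa=\kappa(k,m)=\min_{x\in E}\dim K_x\,\ge\,1 .
\]
The pairs $(A,x)$ with $\ker A=\CC x\neq0$ form an irreducible variety of dimension $d$. Its fiber over $x$ is open in $K_x$. As in \cite[Proposition 4.1]{DSS}, this gives
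\begin{equation}\label{eq:dim}
\dim\cE(\cW)\,=\,d-1-\kappa\,=\,\max_{x\in E}\,\dim\cW x-1 .
\end{equation}
Thus in cases (b)--(d) we must prove $\kappa=1$.

A \emph{direction} at $x\in E$ is the velocity $z$ of an analytic arc $x(\varepsilon)=x+\varepsilon z+O(\varepsilon^2)$ in $E$, or a limit of such velocities with $x$ fixed.

\begin{lemma}\label{lem:first}
Let $L$ be a space of linear maps with source $\wedge^kV$, and let $z$ be a direction at $x\in E$. For generic $y\in E$ we have
\[
\dim\{B\in L:By=0\}\,\le\,\dim\{B\in L: Bx=0,\ Bz\in Lx\}.
\]
\end{lemma}

\begin{proof}
The right side is upper semicontinuous in $z$, so we may assume that $z$ comes from an arc. Write $L=L_0\oplus L_1\oplus L_2$, where $L_2$ is the space on the right and $L_1\oplus L_2$ is the annihilator of $x$. The map $(B_0,B_1)\mapsto(B_0+\varepsilon^{-1}B_1)x(\varepsilon)$ on $L_0\oplus L_1$ tends to the injective map $(B_0,B_1)\mapsto B_0x+B_1z$. So the inequality holds for $y=x(\varepsilon)$ with $\varepsilon\ne0$ small, and hence for generic $y$.
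\end{proof}

Split the orbitals into two sets, so that $V=U_1\oplus U_2$ with $\dim U_i=g_i$. Let $N_i$ be the number operator of $U_i$, with symbol $\nu_i$. An operator is \emph{raising} if it increases $N_1$ by one and decreases $N_2$ by one.

\begin{lemma}\label{lem:proddir}
Let $y_i\in E_{l_i,g_i}$ be generic and $k=l_1+l_2$. Then $x=y_1\wedge y_2$ lies in $E_{k,m}$. If $G$ is a raising operator of degree at most four, then $(G+G^\tp)x$ is a direction at $x$.
\end{lemma}

\begin{proof}
Choose two-body operators $A_i$ on $U_i$ for which $0$ is a simple eigenvalue on $\wedge^{l_i}U_i$, with eigenvector $y_i$. After rescaling $A_2$, zero is a simple eigenvalue of $A_1+A_2$ on $\wedge^{l_1}U_1\otimes\wedge^{l_2}U_2$. For small $\eta\neq0$ it is then a simple eigenvalue of
\[
A=(N_1-l_1)^2+\eta(A_1+A_2)\in\cW,
\]
with eigenvector $x$. Put $H=G+G^\tp$. The corresponding eigenvector of $A-\varepsilon H$ has velocity $A^{-1}Hx$, where we invert $A$ on the subspaces $N_1=l_1\pm1$. This tends to $Hx$ as $\eta\to0$.
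\end{proof}

\begin{lemma}\label{lem:lld}
Let $L\subseteq{\rm Hom}(F_1,F_2)$ be a linear space such that $B\mapsto Bz$ is not injective on $L$ for generic $z\in F_1$. Then there are an integer $\rho\ge0$ and subspaces $L'\subseteq L$ and $Z_i\subseteq F_i$ with
\[
L'Z_1\subseteq Z_2,\qquad {\rm codim}\,Z_1=\dim Z_2=\rho<\dim L'.
\]
In particular, every element of $L'$ has rank less than $2\dim L'$.
\end{lemma}

\begin{proof}
The variety $\{(B,z):B\ne0,\ Bz=0\}$ has a component of dimension at least $\dim F_1+1$. Let $\Sigma$ be the closure of its image in $L$, and $\rho$ the generic rank on $\Sigma$. The generic fiber has dimension at most $\dim F_1-\rho$, so $\dim\Sigma>\rho$. The tangent space $L'$ at a generic $B\in\Sigma$ is tangent to the matrices of rank $\rho$. Hence it maps $\ker B$ into ${\rm im}\,B$.
\end{proof}

\section{Three and Four Electrons}\label{sec3}

The following statement contains Theorem \ref{thm:main}(a).

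\begin{theorem}\label{thm:four}
If $k\in\{3,4\}$ and $m\ge k+2$, then $\cE(\cW_{k,m})=\PP^{n-1}$.
\end{theorem}

\begin{proof}
We use induction on $m$. For $m=k+2$ we have $d=\binom{n+1}2$, so $\cW$ consists of all symmetric matrices. For larger $m$, write $V=V'\oplus\CC e_m$ and let $x\in\wedge^kV'$ be generic. By induction, $x$ spans the kernel of some $A\in\cW_{k,m-1}$, and $\cW_{k,m-1}x=\wedge^kV'$ by \eqref{eq:dim}. For generic $t$, the vector $x$ also spans the kernel of $A+t\,n_m$ on $\wedge^kV$. Thus $x\in E_{k,m}$.

For $C\in\Lambda^{1,2}(V')$ we have $(a_m^\dagger C+C^\tp a_m)x=e_m\wedge Cx$. By \eqref{eq:dim}, it suffices to show that $V'\wedge(\Lambda^{0,2}x)=\wedge^{k-1}V'$. This is an open condition, so one example is enough.

Let $\omega=\omega_1+\cdots+\omega_p$ with $\omega_\alpha=e_{2\alpha-1}\wedge e_{2\alpha}$. Take $x=\omega\wedge e_{2p+1}$ if $k=3$ and $x=\omega^2/2$ if $k=4$. Choose $p\ge2$ so that the orbitals in $x$ span a subspace $V''$ of codimension at most one in $V'$. Then $\Lambda^{0,2}x=\wedge^{k-2}V''$. This is clear for $k=3$. For $k=4$ the contractions are, up to sign, the forms $\omega-\omega_\alpha$ and the monomials $e_i\wedge e_j$ other than the $\omega_\alpha$. Finally, $V'\wedge(\wedge^{k-2}V'')=\wedge^{k-1}V'$.
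\end{proof}

\section{Packings}\label{sec4}

Let $k\ge4$. A \emph{packing} is a family $\cS$ of $k$-subsets of $[m]$, called \emph{blocks}, such that each pair lies in at most one block. It is a \emph{Steiner system} $S(2,k,m)$ if each pair lies in exactly one block. It is \emph{connected} if the graph of intersecting blocks is connected. For a pair $P$ we write $\overline P$ for the block that contains $P$. If there is no such block, we put $\overline P=P$.

A \emph{diagonal} operator $B=\sum_Pb_P\,a_P^\dagger a_P$ has the eigenvalue $B(S)=\sum_{P\subset S}b_P$ on $e_S$. Let $\cD$ be the space of diagonal operators that vanish on all blocks. If all of $\cD$ vanishes on a $k$-set $S$, then the indicator vector of the pairs in $S$ is a linear combination of those of the blocks. These have disjoint supports, so $S$ is a block. Hence a generic $D\in\cD$ is invertible on the span of the non-blocks.

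\begin{proposition}\label{prop:packing}
Let $\cS$ be a connected packing, and let $D\in\cD$ and $x=\sum_{T\in\cS}x_Te_T$ be generic. Then $x\in E$. If $H\in\cW$ and $Hx$ is supported on non-blocks, then $D^{-1}Hx$ is a direction at $x$.
\end{proposition}

\begin{proof}
Pick a pair $P_T$ in each block $T$. For $H\in\cW$ near $0$ consider the equation
\[
A(x+z)=0,\qquad\text{where}\quad A=D-H+\sum_{T\in\cS}t_T\,a_{P_T}^\dagger a_{P_T}.
\]
The unknowns are $t\in\CC^{\cS}$ and a vector $z$ supported on non-blocks. The linearization at $0$ is the invertible map $(t,z)\mapsto\sum t_Tx_Te_T+Dz$. So there is an analytic solution $t(H),z(H)$. If $Hx$ is supported on non-blocks, then $z(\varepsilon H)=\varepsilon D^{-1}Hx+O(\varepsilon^2)$. It suffices to find one small $H$ for which $A$ has corank one. This then holds for a dense set of $H$, and so $x+z(H)\in E$ for all small $H$.

Take $H=\varepsilon H_1$, where $H_1$ is a generic combination of the operators $n_c(a_j^\dagger a_i+a_i^\dagger a_j)$ with $i,j,c$ distinct. Eliminate the non-blocks from $A$. The Schur complement $M$ is a symmetric matrix indexed by $\cS$. It has the same corank as $A$, and $Mx=0$. By the geometric series, an off-diagonal entry $M_{TT'}$ is a sum over walks from $T$ to $T'$ through non-blocks, in which each step moves one point and contributes a factor $\varepsilon$. Therefore
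\[
M_{TT'}=\varepsilon^{k-1}\bigl(h_{TT'}+O(\varepsilon)\bigr),
\]
where $h_{TT'}$ is a polynomial in the coefficients of $H_1$ that does not depend on $x$.

This polynomial is nonzero if $T$ and $T'$ meet. To see this, write $T=\{p_0,\dots,p_{k-1}\}$ and $T'=\{q_0,\dots,q_{k-1}\}$ with $p_0=q_0$. The $k-1$ operators $n_{q_{i-1}}(a_{q_i}^\dagger a_{p_i}+a_{p_i}^\dagger a_{q_i})$ carry $T$ to $T'$ in exactly one order. So the product of their coefficients appears in $h_{TT'}$.

Since $Mx=0$, the matrix $-\varepsilon^{1-k}\,{\rm diag}(x)M\,{\rm diag}(x)$ tends to the Laplacian of a connected graph with edge weights $h_{TT'}x_Tx_{T'}$. By the Matrix-Tree Theorem, its principal cofactors equal the sum, over spanning trees, of the products of these weights. Substitute $x_T=s^{u_T}$ with generic real $u_T$. The edge exponents $u_T+u_{T'}$ are distinct, so a unique spanning tree has the largest exponent. Hence the cofactors are nonzero for generic $x$, and $M$ has corank one for small $\varepsilon\neq0$.
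\end{proof}

\section{Cubic Operators}\label{sec5}

We call a pair $(l,g)$ with $4\le l\le g/2$ \emph{admissible} if, for generic $y\in E_{l,g}$, the map $C\mapsto Cy$ is injective on $\Lambda^{2,1}$ and on $\Lambda^{0,2}$. Since $E_{l,g}$ is irreducible, the two conditions may be checked at different points. We write $U=\CC^g$ and identify $\Lambda^{2,1}$ with ${\rm Hom}(U,\wedge^2U)$. The subspace $\nu U$ consists of the maps $c\mapsto v\wedge c$.

\begin{lemma}\label{lem:fourforms}
The pair $(4,g)$ is admissible for all $g\ge21$.
\end{lemma}

\begin{proof}
We have $E_{4,g}=\wedge^4U$ by Theorem \ref{thm:four}. Suppose that injectivity fails for $L=\Lambda^{2,1}$, and apply Lemma \ref{lem:lld} with $F_1=\wedge^4U$ and $F_2=\wedge^5U$. Use the standard Hermitian products and the Hilbert--Schmidt norm. Let $\Pi_1,\Pi_2$ be the orthogonal projections onto $Z_1^\perp$ and $Z_2$. Every $B\in L'$ satisfies $\|B\|^2\le\|B\Pi_1\|^2+\|\Pi_2B\|^2$. Extend an orthonormal basis of $L'$ to an orthonormal basis $(B_i)$ of $L$. The operators $\sum B_i^*B_i$ and $\sum B_iB_i^*$ commute with the unitary group of $U$, so they are scalars. Summing the inequality gives
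\[
\dim L'\,\le\,\rho\,\dim L\Bigl(\frac1{\dim F_1}+\frac1{\dim F_2}\Bigr)\,=\,\rho\,\frac{12g(g+1)}{(g-2)(g-3)(g-4)}\,\le\,\rho
\]
for $g\ge21$. This is a contradiction.

The map on $\Lambda^{0,2}$ is given by a symmetric matrix of size $\binom g2$. Let $\omega=\sum_{\alpha=1}^pu_\alpha\wedge\bar u_\alpha$. For $g=2p$ and $y=\omega^2/2$ this matrix $M$ is invertible, as we saw in Section \ref{sec3}. It exchanges $u_\alpha\wedge u_\beta$ and $-\bar u_\alpha\wedge\bar u_\beta$. For $g=2p+1$ take $y=\omega^2/2+e_g\wedge(\varphi+\bar\varphi)$. Here $\varphi$ is a real $3$-form in the $u_\alpha$ with independent first contractions, and $\bar\varphi$ is its copy in the $\bar u_\alpha$. The Schur complement of $M$ is now $\pm\left(\begin{smallmatrix}0&\Gamma\\ \Gamma&0\end{smallmatrix}\right)$, where $\Gamma$ is the Gram matrix of these contractions. It is invertible.
\end{proof}

\begin{lemma}\label{lem:steiner}
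Let $l\ge4$. If a Steiner system $S(2,l,g)$ exists and $r=\frac{g-1}{l-1}>l$, then $(l,g)$ is admissible.
\end{lemma}

\begin{proof}
A generic vector $y=\sum y_Te_T$ supported on the blocks lies in $E_{l,g}$, by Proposition \ref{prop:packing}. The vectors $a_Py$ are nonzero multiples of the distinct basis vectors $e_{\overline P\setminus P}$. This settles $\Lambda^{0,2}$.

Let $C\in\Lambda^{2,1}$ with $Cy=0$, and let $i,j,c$ be distinct. Among the $r>l$ blocks through $c$, some block $T$ misses $\overline{\{i,j\}}\setminus\{c\}$. Every other block meets $S=(T\setminus\{c\})\cup\{i,j\}$ in at most two points. So the $e_S$-coordinate of $Cy$ is $\pm y_T$ times the coefficient of $a_i^\dagger a_j^\dagger a_c$ in $C$. All these coefficients vanish, and $C=\sum_{j\ne c}w_j(c)\,a_j^\dagger n_c$. The coordinate at $T\cup\{j\}$ now gives $\sum_{c\in T}w_j(c)=0$ for all blocks $T\not\ni j$. The Gram matrix of this linear system for $w_j$ is
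\[
(r-1)\,{\rm I}_{g-1}+J_{g-1}-(J_{l-1}\oplus\cdots\oplus J_{l-1}),
\]
where $J$ denotes all-ones matrices and the summands correspond to the blocks through $j$. It is positive definite because $r>l$. Hence $C=0$.
\end{proof}

For a nonzero $y\in\wedge^lU$, let $\Phi_j(y)$ be the space of its images under operators of degree at most $j$. Put $R(y)=\bigoplus_j\Phi_j(y)/\Phi_{j-1}(y)$. Then $R(y)=\Lambda/I(y)$ for a bigraded ideal $I(y)$ that contains $\nu$. The filtration for $x=y_1\wedge y_2$ is the tensor product of the filtrations for $y_1$ and $y_2$. Therefore
\begin{equation}\label{eq:tensor}
R(y_1\wedge y_2)\,=\,R(y_1)\otimes R(y_2).
\end{equation}
In particular, $I(x)$ is homogeneous for the \emph{type} $(p_1,q_1\,|\,p_2,q_2)$, which records the bidegrees in $U_1$ and $U_2$.

\begin{lemma}\label{lem:ideal}
Let $(l,g)$ be admissible and $y\in E_{l,g}$ generic. The ideals $I(y)$ and $\langle\nu\rangle$ agree in bidegree $(0,2)$ and in all bidegrees $(p,q)$ with $p\le2$, $q\le1$. The spaces $R^{2,1}(y)$ and $R^{1,2}(y)$ both have dimension at least $\binom{g-2}2$.
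\end{lemma}

\begin{proof}
Admissibility gives $I^{0,2}=0$. It also gives $I^{2,1}=\nu U$, since $l\,a_i^\dagger y=a_i^\dagger Ny$. If $f\in I^{p,q}$ with $p\le2$, $q\le1$, then $f\Lambda^{2-p,1-q}\subseteq\nu U$. For $p=0$ or $q=0$ this forces $f=0$, as $\nu U$ contains no map of rank one. For $p=q=1$ it gives $v\wedge f(c)\wedge c=0$ for all $v,c\in U$, so $f\in\CC\nu$.

The bound for $R^{2,1}=\Lambda^{2,1}/\nu U$ is clear. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $\Lambda^{0,2}y$ and $\Lambda^{1,2}y$. Then
\[
(g-l+2)\binom g2=\sum_i\|a_i^\dagger\Pi\|^2=\sum_i\|\Pi'a_i^\dagger\Pi\|^2\le\sum_i\|\Pi'a_i^\dagger\|^2=(l-1)\dim\Lambda^{1,2}y .
\]
Since $2l\le g$, we obtain $\dim R^{1,2}\ge\binom g2-g\ge\binom{g-2}2$.
\end{proof}

\begin{proposition}\label{prop:add}
If $(l_1,g_1)$ and $(l_2,g_2)$ are admissible, then so is $(l_1+l_2,g_1+g_2)$.
\end{proposition}

\begin{proof}
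Let $x=y_1\wedge y_2$ as in Lemma \ref{lem:proddir}. By \eqref{eq:tensor} and Lemma \ref{lem:ideal}, we have $I^{0,2}(x)=I^{1,0}(x)=0$ and $I^{2,1}(x)=\nu_1V+\nu_2V$. This settles $\Lambda^{0,2}$. Since $N_1+N_2$ is a scalar, it also shows that every $C\in\Lambda^{2,1}$ with $Cx=0$ acts as $a_v^\dagger(N_1-l_1)$ for some $v=v_1+v_2\in U_1\oplus U_2$.

Choose $\tau_i\in\Lambda^{2,1}(U_i)\setminus\nu_iU_i$ and an orbital $c_i$ of $U_i$. Put $G=\tau_1a_{c_2}+(\tau_2a_{c_1})^\tp$ and $z=(G+G^\tp)x$. Then $Cz=a_v^\dagger(G-G^\tp)x$. If $Cz\in\Lambda^{2,1}x\subseteq\Phi_3(x)$, then the degree five symbol of $a_v^\dagger(G-G^\tp)$ lies in $I(x)$. Its part of type $(2,1\,|\,1,1)$ is $\pm\tau_1a_{v_2}^\dagger a_{c_2}$. This vanishes in $R(x)$ only if $v_2=0$. The type $(1,1\,|\,2,1)$ gives $v_1=0$. We conclude by Lemmas \ref{lem:first} and \ref{lem:proddir}.
\end{proof}

\section{Product States}\label{sec6}

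We now pass from cubic operators to two-body operators. We first need a fact from linear algebra.

\begin{lemma}\label{lem:prolong}
Let $g\ge4$, and let $\Theta\subset{\rm Hom}(U,\wedge^2U)$ be spanned by at most $\binom{g-2}2$ generic maps. Let $w$ be an endomorphism of $\wedge^2U$ such that $c\mapsto w(e_i\wedge c)$ lies in $\Theta+\nu U$ for all $i$. Then $w$ is a scalar.
\end{lemma}

\begin{proof}
Consider the linear system $w(e_i\wedge c)=\theta_i(c)+v_i\wedge c$ in the unknowns $w$, $\theta_i\in\Theta$ and $v_i\in U$. It always has the solution $w={\rm id}$, $\theta_i=0$, $v_i=e_i$. It suffices to find one $\Theta$ of the given dimension for which this solution spans all others. Choose $\Theta$ among the maps that kill $e_2,\dots,e_g$ and send $e_1$ into $Z=\wedge^2\langle e_3,\dots,e_g\rangle$.

For $i,j\ge2$ we have $w(e_i\wedge e_j)=v_i\wedge e_j$. The case $i=j$ gives $v_i=\lambda_ie_i$, and skew-symmetry gives $\lambda_i=\lambda_j$. After subtracting a multiple of the known solution, we have $v_i=0$ for $i\ge2$. Now $v_1\wedge e_j=w(e_1\wedge e_j)=-\theta_j(e_1)\in Z$ for $j\ge2$. The cases $j=2,3$ give $v_1=0$. Hence $w=0$, and all $\theta_i$ vanish.
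\end{proof}

Particle-hole duality identifies $E_{l,g}$ with $E_{g-l,g}$ and exchanges the bidegrees $(p,q)$ and $(q,p)$. Thus Lemmas \ref{lem:ideal} and \ref{lem:prolong} have dual versions, which we use when $(g-l,g)$ is admissible.

\begin{theorem}\label{thm:product}
Suppose that $(l_1,g_1)$ is admissible, that $(l_2,g_2)$ or $(g_2-l_2,g_2)$ is admissible, and that
\begin{equation}\label{eq:balance}
g_1\le\binom{g_2-2}2\qquad\text{and}\qquad g_2\le\binom{g_1-2}2 .
\end{equation}
Then $\kappa(l_1+l_2,g_1+g_2)=1$.
\end{theorem}

\begin{proof}
Let $x=y_1\wedge y_2$ as in Lemma \ref{lem:proddir}. The indices $i$ and $j$ run over the orbitals of $U_1$ and $U_2$ respectively. Choose generic $\sigma_i\in\Lambda^{1,2}(U_2)$ and $\tau_j\in\Lambda^{2,1}(U_1)$, and put
\[
G=\sum_ia_i^\dagger\sigma_i+\sum_j\tau_ja_j,\qquad z=(G+G^\tp)x .
\]
By \eqref{eq:balance} and Lemma \ref{lem:ideal}, each of the families $(\tau_j)$, $(\tau_j^\tp)$, $(\sigma_i)$, $(\sigma_i^\tp)$ is linearly independent in $R(y_1)$ or $R(y_2)$. Let $B\in K_x$ with $Bz\in\cW x$. By Lemmas \ref{lem:first} and \ref{lem:proddir}, it suffices to show that $B$ is a multiple of $(N_1-l_1)^2$.

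\smallskip\noindent\emph{Step 1: mixed terms.}
The symbol of $B$ is symmetric and lies in $I(x)$. Up to transposition, the types that involve both factors are
\[
(2,1\,|\,0,1),\qquad(0,1\,|\,2,1),\qquad(2,0\,|\,0,2),\qquad(1,1\,|\,1,1).
\]
By \eqref{eq:tensor} and Lemma \ref{lem:ideal}, the parts of these types lie in $\langle\nu_1,\nu_2\rangle$. In the dual case we use the transposed type $(1,0\,|\,1,2)$ in place of the second one. Since $N_1+N_2$ is a scalar, we can write
\[
B=B_1+B_2+B_++B_+^\tp,\qquad B_+=h\,(N_1-l_1)+h'.
\]
Here $B_1$ and $B_2$ are number-preserving operators of degree at most four on $U_1$ and $U_2$, while $h,h'$ are combinations of the $a_i^\dagger a_j$. From $0=B_+x=h'x$ we get $h'=0$. Then $0=B_+^\tp x=-h^\tp x$ gives $h=0$. Thus $B=B_1+B_2$. After moving a constant, we have $B_1y_1=0$ and $B_2y_2=0$.

\smallskip\noindent\emph{Step 2: pure terms.}
The part of $Bz$ with $N_1=l_1+1$ is $BGx$. The corresponding part of any vector in $\cW x$ vanishes in $(\wedge U_1/\Lambda^{1,0}y_1)\otimes(\wedge U_2/\Lambda^{0,1}y_2)$. In this quotient we therefore have
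\begin{equation}\label{eq:tags}
\sum_i[B_1a_i^\dagger y_1]\otimes[\sigma_iy_2]\,\pm\,\sum_j[\tau_jy_1]\otimes[B_2a_jy_2]\,=\,0 .
\end{equation}
The classes $[\sigma_iy_2]$ are independent. So $B_1a_i^\dagger y_1=(B_1a_i^\dagger-a_i^\dagger B_1)y_1$ lies in the span of the $\tau_jy_1$ and $\Lambda^{1,0}y_1$. Let $w\in{\rm End}(\wedge^2U_1)$ be the symbol of $B_1$. The commutator has degree three, and its symbol is $c\mapsto\pm w(e_i\wedge c)$. By Lemma \ref{lem:ideal} this symbol lies in ${\rm span}(\tau_j)+\nu_1U_1$. By Lemma \ref{lem:prolong}, $w$ is a scalar. Thus $B_1$ is a quadratic polynomial in $N_1$ plus an element of $\Lambda^{1,1}$. The latter lies in $I^{1,1}(y_1)=\CC\nu_1$, because $B_1y_1=0$.

The same argument shows that $B_2$ is a quadratic polynomial in $N_2$. If $(l_2,g_2)$ is admissible, we apply it to $BG^\tp x$ with the two factors exchanged. In the dual case we use \eqref{eq:tags} and the independence of the $[\tau_jy_1]$. We conclude that $B=\alpha(N_1-l_1)+\beta(N_1-l_1)^2$.

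\smallskip\noindent\emph{Step 3: the linear term.}
We have $Bz=\alpha(G-G^\tp)x+\beta z$ and $z\in\cW x$. If $\alpha\ne0$, then $Gx\in\cW x$. So there is a raising operator $G'\in\Lambda^{2,2}$ with $G'x=Gx$ and $G'^\tp x=0$. By the first equation, the part of $G'$ of type $(2,1\,|\,0,1)$ equals $\sum\tau_ja_j$ modulo $\nu_1$. By the second, $\sum[\tau_j^\tp]\otimes[a_j^\dagger]=0$ in $R^{1,2}(y_1)\otimes R^{1,0}(y_2)$. This contradicts the independence of the $\tau_j^\tp$. Hence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(b),(c)}]
The lines of affine and projective spaces over finite fields form Steiner systems, and Denniston \cite{Den} constructed an $S(2,6,66)$. By Lemma \ref{lem:steiner}, the following pairs are admissible for all $s\ge2$:
\begin{equation}\label{eq:list}
(4,4^s),\qquad(5,5^s),\qquad(7,7^s),\qquad(6,66),\qquad\bigl(6,(5^{s+2}-1)/4\bigr).
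\end{equation}
Put $l=k-4\ge4$. We construct admissible pairs $(l,\gamma_j)$ with $\gamma_0<\gamma_1<\cdots$ and $\gamma_{j+1}\le7\gamma_j$. For $l=4,5$ take $\gamma_j=5^{j+2}$, using Lemma \ref{lem:fourforms} when $l=4$. For larger $l$ we use Proposition \ref{prop:add}. If $l=6,7,11$, take $\gamma_0=66,\,49,\,16+49$ respectively. Every other $l$ equals $4a+5b$ with $a\ge0$ and $0\le b\le3$, and we take $\gamma_0=16a+25b\le4l+15$. To get $\gamma_1,\gamma_2,\dots$, replace one summand by the successive larger pairs in \eqref{eq:list} with the same first entry. Note that $\gamma_0\ge32$ for $l\ge6$, and $\gamma_0\le75$ for $l\le16$.

Suppose first that $m\ge2\gamma_0$. Let $g$ be the largest $\gamma_j$ that is at most $m/2$. If $g\ge32$, then $g\le m-g<13g\le\binom{g-2}2$. If $g=25$, then $g\le m-g<225<\binom{23}2$. So Theorem \ref{thm:product} applies to $(l,g)$ and $(4,m-g)$.

Now suppose that $m<2\gamma_0$. In case (c) we have $21\le m-\gamma_0<\gamma_0\le75<\binom{19}2$. Theorem~\ref{thm:product} applies to $(l,\gamma_0)$ and $(4,m-\gamma_0)$. In case (b) we have $21\le k\le m-k<7k\le\binom{k-2}2$. Theorem \ref{thm:product} applies to $(4,m-k)$ and $(k-4,k)$, since $(4,k)$ is admissible.
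\end{proof}

\section{Many Orbitals}\label{sec7}

Theorem \ref{thm:product} requires eight electrons. The next result needs only five, and it gives Theorem \ref{thm:main}(d).

\begin{theorem}\label{thm:many}
For each $k\ge5$ we have $\kappa(k,m)=1$ for all sufficiently large $m$.
\end{theorem}

In this section the implied constants depend only on $k$. By Wilson's theorem \cite{Wil}, a system $S(2,k,v)$ exists for every sufficiently large $v\equiv1\pmod{k(k-1)}$. Choose one with $m\le v<m+k^2$, and delete $v-m$ points together with all blocks through them. In the resulting packing $\cS$ on $[m]$, each point is joined by a block to all but $O(1)$ points. In particular $\cS$ is connected. Fix generic $D$ and $x$ as in Proposition \ref{prop:packing}.

Let $T,T'$ be disjoint blocks, and let $P\subset T$ and $Q\subset T'$ be pairs. We call
\begin{equation}\label{eq:tests}
S=(T\setminus P)\cup Q\qquad\text{and}\qquad S'=(T'\setminus Q)\cup P
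\end{equation}
the two \emph{tests} of $\{P,Q\}$. Every block other than $T$ meets $S$ in at most two points. So $S$ determines $T,P,Q$, and the $e_S$-coordinate of $Wx$ is $\pm x_Tw_{PQ}$ for each $W\in\cW$. The vector
\[
z_{PQ}=D^{-1}(a_Q^\dagger a_P+a_P^\dagger a_Q)\,x
\]
has support $\{S,S'\}$. These vectors are a basis of a space $F_1$ of directions at $x$.

A $k$-set is \emph{far} if it meets every block in at most $k-3$ points. Let $\pi$ be the coordinate projection onto the span $F_2$ of the far sets. Then $\pi(\cW x)=0$, and tests are not far.

The off-diagonal basis elements of $\cW$ are of two kinds. A \emph{single} is an operator $n_c(a_j^\dagger a_i+a_i^\dagger a_j)$ with $i,j,c$ distinct. We write $w_{ij}(c)$ for its coefficient. A \emph{double} is an operator $a_Y^\dagger a_X+a_X^\dagger a_Y$ with $X\cap Y=\emptyset$. The double is \emph{regular} if, after possibly swapping $X$ and $Y$, the pair $X$ lies in a block $T$ with $(T\setminus X)\cap\overline Y=\emptyset$. In that case every other block meets $(T\setminus X)\cup Y$ in at most two points. The coordinate of $Bx$ at this set shows that regular doubles do not occur in any $B\in K_x$. The other doubles are rare:
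\begin{equation}\label{eq:rare}
\text{given $Y$ and $i\notin Y$, there are $O(1)$ irregular doubles $\{X,Y\}$ with $i\in X$.}
\end{equation}
Indeed, either $X$ lies in no block, or it lies in a block that joins $i$ to another point of $\overline Y$.

\begin{lemma}\label{lem:offdiag}
Let $L$ be the span of the singles and the irregular doubles. For large $m$ and generic $z\in F_1$, the map $B\mapsto\pi(Bz)$ is injective on $L$.
\end{lemma}

\begin{proof}
Let $L'\subseteq L$ have dimension $\ell\ge1$, and let $B\in L'$ be generic. We show that $\pi B:F_1\to F_2$ has rank $\Omega(\ell m)$. The claim then follows from Lemma \ref{lem:lld}. The columns of this matrix are the $z_{PQ}$, and its rows are the far sets $S^+$. The two tests in \eqref{eq:tests} are disjoint and $k\ge5$, so at most one of them contributes to a given entry.

\smallskip\noindent\emph{Each column has $O(m)$ nonzero entries.} From a test, singles lead to at most $km$ sets. By \eqref{eq:rare}, irregular doubles lead to $O(m)$ sets.

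\smallskip\noindent\emph{Each row has $O(1)$ nonzero entries.} Suppose that a test $S$ with $|S\cap T|=k-2$ is sent to $S^+$. Since $|S^+\cap T|\le k-3$, some point $i\in T$ is removed. For a single, $T$ contains $k-3\ge2$ points of $S^+$. This leaves $O(1)$ choices for $T$, $i$ and $S$. For a double we have $S=(S^+\setminus Y)\cup X$ with $i\in X$, and there are $O(1)$ choices for $Y\subset S^+$. If $T$ contains two points of $S^+\setminus Y$, then there are $O(1)$ choices for $T$ and $i$, and then for $X$ by \eqref{eq:rare}. Otherwise $k=5$, $X\subset T$, and $T$ contains one point $p$ of $S^+\setminus Y$. We have $p\notin\overline Y$ because $S^+$ is far, and $T$ meets $\overline Y$ because the double is irregular. Again there are $O(1)$ choices.

\smallskip\noindent\emph{There are $\Omega(\ell m^2)$ nonzero entries.} Let $X=\{i,c\}$, and let $Y$ be either a pair disjoint from $X$ or a pair $\{j,c\}$ with $j\ne i$. Choose
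\begin{itemize}
\item a block $T\ni i$ such that $T\setminus\{i\}$ misses $\overline Y\cup\{c\}$, and a pair $P\subset T\setminus\{i\}$;
\item a point $q$ joined to $c$ that lies outside $\overline Z$ for all pairs $Z\subset T\cup X\cup Y$.
\end{itemize}
This excludes $O(1)$ blocks through $i$, and then $O(1)$ points $q$. So there are $\Omega(m^2)$ choices. The block through $\{c,q\}$ misses $T$, so $S=(T\setminus P)\cup\{c,q\}$ is a test. The set $S^+=(S\setminus X)\cup Y$ meets $T$ in $k-3$ points and every other block in at most two. Thus $S^+$ is far.

It follows that each double occurring in $B$ gives $\Omega(m^2)$ nonzero entries. For $Y=\{j,c\}$, the entry is a nonzero multiple of
\begin{equation}\label{eq:entry}
w_{ij}(c)+w_{ij}(q)+\sum_{p\in T\setminus(P\cup\{i\})}w_{ij}(p).
\end{equation}
Let $\ell_{ij}$ be the dimension of the space of functions $w_{ij}$ that arise from $L'$. Since $B$ is generic, its function $w_{ij}$ takes at least $\ell_{ij}$ distinct values. If it is a nonzero constant, then \eqref{eq:entry} never vanishes. If it is not constant, there are at least $\ell_{ij}/3$ disjoint pairs $\{c,c'\}$ with $w_{ij}(c)\ne w_{ij}(c')$. For each of them, $\Omega(m^2)$ choices of $(T,P,q)$ are valid for both $c$ and $c'$, and one of the two values of \eqref{eq:entry} is nonzero. In both cases we get $\Omega(\ell_{ij}m^2)$ nonzero entries. No entry is counted more than twice. Finally, $\ell$ is at most $\sum_{i<j}\ell_{ij}$ plus the number of doubles in $B$. This proves the count.

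\smallskip
We conclude that there are $\Omega(\ell m)$ nonzero columns. Pick one, pick a row in which it is nonzero, discard the $O(1)$ columns that are nonzero in this row, and repeat. This produces an invertible triangular submatrix of size $\Omega(\ell m)$.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $m$ be large and $D\in\cD$ generic. If $B\in\cD$ satisfies $B(S)D(S')=B(S')D(S)$ for all tests \eqref{eq:tests}, then $B\in\CC D$.
\end{lemma}

\begin{proof}
Fix disjoint blocks $T,T'$. Let $\cD_0$ be the space of coefficient vectors $b$ on the pairs in $T\cup T'$ whose sums over the pairs in $T$ and in $T'$ vanish. It has dimension $2k^2-k-2$. The restriction $\cD\to\cD_0$ is onto, since every other block has at most one pair in $T\cup T'$. We first prove the statement in $\cD_0$.

For a function $u$ on points, write $u(P)=\sum_{p\in P}u_p$. For $p\in T\cup T'$, let $r_p$ be the sum of the $b_{pq}$ with $q$ in the same block as $p$, and $t_p$ the sum with $q$ in the other block. Define two functions of $(P,Q)$ by
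\begin{align*}
\varphi_B&=B(S)=b_P+b_Q-\sum_{p\in P,\,q\in Q}b_{pq}-r(P)+t(Q),\\
\psi_B&=B(S)-B(S')=\beta(Q)-\beta(P).
\end{align*}
Here $\beta$ is $r+t$ minus a constant, chosen so that $\beta(T)=\beta(T')=0$. Such $\beta$ form a space of dimension $2k-2$. The function $\varphi_B$ lies in the space of functions
\begin{equation}\label{eq:shape}
f(P)+f'(Q)+\sum_{p\in P,\,q\in Q}\gamma_{pq},
\end{equation}
which has dimension $2\binom k2-1+(k-1)^2=2k^2-3k$.

We claim that $B\mapsto(\varphi_B,\beta)$ is an isomorphism onto the product of these spaces. The dimensions agree, so suppose that $B(S)=B(S')=0$ for all $P,Q$. Then $\sum_{P\times Q}b_{pq}$ is a function of $P$ plus a function of $Q$. Hence $b_{pq}=u_p+u_q$ for $p\in T$, $q\in T'$ and some function $u$. It follows that $b_P=s(P)$ and $b_Q=s(Q)$ for a function $s$ with $s(T)=s(T')=0$. Now
\[
B(S)=-\bigl((k-3)s+2u\bigr)(P)+\bigl(s+(k-2)u\bigr)(Q)+2u(T),
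\]
and symmetrically for $B(S')$. So $(k-3)s+2u$ and $s+(k-2)u$ are constant on each block. The determinant $(k-1)(k-4)$ is nonzero. Thus $s=0$, and the $b_{pq}$ across the blocks all equal one number $\gamma$. Then $B(S)=2(k-2)\gamma$ gives $\gamma=0$. This proves the claim.

The hypothesis of the lemma reads $\varphi_B\psi_D=\psi_B\varphi_D$. By semicontinuity, it suffices to find one $D\in\cD_0$ for which the solutions form a line. Fix pairs $P_0\subset T$ and $Q_0\subset T'$. By the claim we can choose $D$ with
\[
\varphi_D=\mathbf 1_{P=P_0}+\mathbf 1_{Q=Q_0},\qquad\psi_D=\delta(Q)-\delta(P),
\]
where $\delta$ is generic subject to $\delta(T)=\delta(T')=0$. Then $\varphi_B=\varphi_D\psi_B/\psi_D$. For $Q,Q'\ne Q_0$, the function $\varphi_B(\cdot,Q)-\varphi_B(\cdot,Q')$ vanishes away from $P_0$. By \eqref{eq:shape} it has the form $P\mapsto u(P)$, so it is zero. Thus $\psi_B/\psi_D$ takes a single value on all $(P_0,Q)$ with $Q\ne Q_0$. After subtracting a multiple of $D$, this value is zero. Hence $\beta=0$ on $T'$ and $\beta(P_0)=0$. By symmetry, $\beta$ is a multiple of $\delta$ on $T$. Since $\delta(P_0)\neq0$, we get $\beta=0$. So $\psi_B=\varphi_B=0$ and $B=0$.

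Return to a generic $D\in\cD$. For any disjoint blocks $T,T'$, we have shown that $B=\lambda_{TT'}D$ on the pairs in $T\cup T'$. The scalar $\lambda_{TT'}$ can be read off from the pairs in $T$ alone, or from those in $T'$ alone. Any two blocks are disjoint from a common third block, so all these scalars agree. Every pair lies in a union of two disjoint blocks. Hence $B\in\CC D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $z=\sum h_{PQ}z_{PQ}\in F_1$ be generic, and let $B\in K_x$ with $Bz=Wx$ for some $W\in\cW$. The off-diagonal part $B'$ of $B$ lies in $L$, and $\pi(B'z)=\pi(Bz)=0$. By Lemma \ref{lem:offdiag}, $B$ is diagonal, and so $B\in\cD$. The coordinates of $Bz=Wx$ at the tests \eqref{eq:tests} give
\[
h_{PQ}\,\frac{B(S)}{D(S)}\,=\,w_{PQ}\,=\,h_{PQ}\,\frac{B(S')}{D(S')} .
\]
Lemma \ref{lem:diag} shows $B\in\CC D$, and Lemma \ref{lem:first} gives $\kappa=1$.
\end{proof}

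\begin{proof}[Proof of Corollary \ref{cor:unique}]
Since $\kappa=1$, there is a proper closed subset $Z$ of $\{\det=0\}$ outside which each matrix $A$ has a kernel $\CC x$ with $K_x=\CC A$. So $[A]\mapsto[x]$ is birational. The set $Z+\CC\,{\rm I}_n$ has dimension at most $d-1$. For $W$ outside it, we may take $A=W-\lambda\,{\rm I}_n$ for any eigenvalue $\lambda$.
\end{proof}

The pairs that remain open include those at which the two terms in \eqref{eq:bound} cross. For instance, $(n,d)=(26334,26796)$ for $(k,m)=(5,22)$, and $(n,d)=(33649,32131)$ for $(5,23)$. Our arguments for $k\ge5$ need $n$ to be much larger than $d$, so they do not reach this range. By \eqref{eq:dim}, each remaining case is a question about the rank of one matrix. Several of them were checked numerically in \cite[Table 1]{DSS}.

\end{document}
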